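\documentclass{article}

\usepackage{times}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Sph{\mathbb S}
\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\def\H{\mathcal H}
\def\U{\mathcal U}
\def\HS{\mathfrak h}
\def\Sch{\mathfrak S}
\def\Tr{\mathop{\mathrm{Tr}}\nolimits}
\def\Var{\mathop{\mathrm{Var}}\nolimits}
\renewcommand{\Re}{\mathop{\mathrm{Re}}\nolimits}
\renewcommand{\Im}{\mathop{\mathrm{Im}}\nolimits}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Winding numbers at a logarithmic threshold, \\
or how to bound the number of complex eigenvalues in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H=-\Delta+V$ act in $L^2(\R^d)$, with $d$ even and with $V$ complex and exponentially decaying.
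We bound the number of eigenvalues of $H$ by a weighted $L^{(d+1)/2}$-norm of $V$. This yields the
inequality of Frank, Laptev and Safronov, so far restricted to odd dimensions, with a smaller exponent.
For compactly supported potentials our exponent is optimal. The proof estimates the winding number of
a perturbation determinant near the logarithmic branch point at zero energy.
\end{abstract}

\section{Introduction}

How many bound states can a potential of a given size create? For real potentials the variational
principle answers this question. Complex potentials, which describe absorption or gain as in the
nuclear optical model \cite{FPW}, come with no such principle and behave quite differently.
On the half-line, Pavlov \cite{Pa} showed that a decay like $\e^{-cx^{1/2}}$ leaves only finitely many
eigenvalues, whereas a decay like $\e^{-cx^\alpha}$ with $\alpha<1/2$, combined with a complex boundary
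condition, can produce infinitely many. Finiteness results in dimensions two and three are also
classical, see the account in \cite{FLS}, but they give no control on the number of eigenvalues.

Quantitative results are more recent. Let $N(V)$ be the number of eigenvalues of
$$
H=-\Delta+V \quad\hbox{ in } L^2(\R^d)
$$
which lie in $\C\setminus[0,\infty)$, counted with algebraic multiplicities. For $\varepsilon>0$ consider
the dimensionless quantity
\begin{equation}\label{eq_Qeps}
Q_\varepsilon:=\frac1\varepsilon\int_{\R^d}\d x\;\e^{\varepsilon|x|}\,|V(x)|^{(d+1)/2}.
\end{equation}
After work of Stepin in dimensions one and three, see \cite{St}, Frank, Laptev and Safronov proved in
\cite[Thm.~1.2]{FLS} that
\begin{equation}\label{eq_FLS}
N(V)\le C_d\,Q_\varepsilon^2\qquad\hbox{ if } d\ge3 \hbox{ is odd.}
\end{equation}
Cuenin \cite{Cu} obtained further effective bounds on eigenvalues and resonances, again in odd
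dimensions, and Borichev, Frank and Volberg \cite{BFV} treated one-dimensional problems with
subexponential decay.

The restriction on the parity comes from the threshold. For odd $d$ the free resolvent continues
analytically through $k=0$ as a function of the momentum, and formulas of Jensen type apply.
Away from $k=0$ the parity plays no role, as noted in \cite[Lem.~6.1]{FLS}. For even $d$, however,
$k=0$ is a logarithmic branch point. In the variable $\ln k$ a neighborhood of the threshold is
unbounded, and a bounded holomorphic function may have infinitely many zeros there. For a fixed
operator the resonances on the logarithmic cover have been counted by Vodev \cite{Vo}, with constants
which depend on the operator. To our knowledge, no explicit bound on $N(V)$ in terms of norms of $V$ has
been published in any even dimension, even for bounded potentials with compact support.

A different way of counting was developed by Alexander, Faupin and Richard \cite{AFR}. For dissipative
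potentials on $\R^3$ they proved a Levinson's theorem: the number of complex eigenvalues is, up to the
sign, a regularized winding number of $\lambda\mapsto\det S(\lambda)$, where $S(\lambda)$ is the
non-unitary scattering matrix. Such a count is performed along the continuous spectrum and requires no
analyticity at the threshold. Our low-energy count, by the argument principle, is similar. The problem
is to show that a perturbation determinant cannot wind too many times as $\lambda\searrow0$.

We prove that for every even $d\ge2$ and every complex potential one has
$$
N(V)\le C_d\,(1+Q_\varepsilon)^{2-\frac1d}\,\ln^{d+4}(\e+Q_\varepsilon),
$$
see Theorem \ref{thm_main}. It follows that \eqref{eq_FLS} holds in all even dimensions $d\ge4$, and that
$N(V)\le1+CQ_\varepsilon^2$ for $d=2$, where the additive constant cannot be removed. If $V$ is supported
in a ball of radius $R$, we obtain
$$
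N(V)\le C_d\Big(1+R\int_{\R^d}\d x\;|V(x)|^{(d+1)/2}\Big)^{\frac{2d}{d+1}},
$$
and here the exponent is optimal. For exponentially decaying potentials the best exponent therefore lies
between $2-\frac2{d+1}$ and $2-\frac1d$. We do not determine it.

The gain at the threshold comes from the centrifugal barrier. Each angular channel contributes at most
one logarithm to the perturbation determinant, and the channels of high angular momentum do so only at a
high order in the energy $z$. As a result the coefficient of $z^j$ is a polynomial in $\ln(-z)$ of degree
$O(j^{1-1/d})$. The dominant index $j$ can be estimated, and the lower terms can be removed by
differentiation at a controlled cost for the winding number. Several tools are borrowed. The determinant
of a power of the Birman--Schwinger operator, and singular value estimates on the sphere, come from the
theory of resonances \cite{Me,Zw,Vo,Cu}. The Rolle inequality for the argument is due to Voorhoeve
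\cite{Voo}, see also \cite{KY}. Removing logarithmic monomials by successive differentiations is a
classical device for counting limit cycles \cite{Ro}.

Section \ref{sec_frame} introduces the determinant and relates it to the scattering matrix.
Its structure near zero energy is described in Section \ref{sec_threshold}, and the winding number is
estimated in Section \ref{sec_winding}. Section \ref{sec_count} deals with the remaining energies and
contains the main statements.

\section{Framework and scattering determinant}\label{sec_frame}

From now on $d\ge2$ is even, and we set
$$
p:=\tfrac{d+1}2,\qquad n:=d+1=2p,\qquad \H:=L^2(\R^d),\qquad \HS:=L^2(\Sph^{d-1}).
$$
The letters $C,c$ denote positive constants which depend only on $d$. We write $s_j(T)$ for the singular
values of a compact operator and $\|T\|_r$ for its norm in the Schatten class $\Sch_r$.
We also set $H_0:=-\Delta$ and $R_0(z):=(H_0-z)^{-1}$.

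The size of a measurable function $V:\R^d\to\C$ is measured by
$$
q:=\int\d x\;|V|^p,\qquad \Lambda:=\int\d x\;\e^{20|x|}|V|,\qquad Q:=\int\d x\;\e^{\gamma|x|}|V|^p,
$$
with $\gamma:=(20+4\sqrt d)p$. The numerical values only fix a unit of length, and a dilation will restore
the parameter $\varepsilon$ at the end. \emph{We always assume that $Q<\infty$.} Then $q\le Q$, and
$\Lambda\le CQ^{1/p}$ by H\"older's inequality.

Write $V=uv^2$ with $v:=|V|^{1/2}$ and $|u|=1$. Since $p>d/2$, the operator $v(H_0+1)^{-1/2}$ is compact.
Thus $H=H_0+V$ is defined as an $m$-sectorial form sum, and its spectrum in $\C\setminus[0,\infty)$ is
discrete. The Birman--Schwinger operator is
$$
K(z):=uvR_0(z)v,\qquad z\in\C\setminus[0,\infty).
$$
For $k\in\C$ and a function $W$ with $\e^{|\Im k||x|}W\in\H$, let $\Gamma(k)W:\H\to\HS$ be the
Hilbert--Schmidt operator with kernel $(2\pi)^{-d/2}\e^{-ik\omega\cdot x}W(x)$.

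We rely on two known estimates. The Kato--Seiler--Simon inequality \cite[Thm.~4.1]{Si} reads
\begin{equation}\label{eq_KSS}
\|\varphi(-i\nabla)W\|_n\le C\|\varphi\|_{L^n}\|W\|_{L^n},\quad\hbox{ whence }\quad
\|uv\varphi(-i\nabla)v\|_p^p\le Cq\int\d\xi\;|\varphi(\xi)|^p.
\end{equation}
In particular $K$ is holomorphic with values in $\Sch_p$. The inequalities of Frank and Sabin
\cite[Thms.~2 and 12]{FS} give, for $z\in\C\setminus[0,\infty)$ and $\rho>0$,
\begin{equation}\label{eq_FS}
\|K(z)\|_n^n\le Cq^2|z|^{-1},\qquad
\|\Gamma(\rho)W\|_{2n}^2\le C\rho^{2-d-2/n}\|W\|_{L^n}^2 .
\end{equation}

Determinants will be estimated through the functional
$\Phi(T):=\sum_j\ln\big(1+s_j(T)^n\big)$. For $T,T'\in\Sch_n$ one has
\begin{equation}\label{eq_Phi}
\ln|\det(1+T^n)|\le\Phi(T)\le\min\big(\|T\|_p^p,\|T\|_n^n\big),\qquad
\Phi(T+T')\le C\big(\Phi(T)+\Phi(T')\big).
\end{equation}
The first inequality is Weyl's inequality \cite[Thm.~1.15]{Si}. The second one follows from
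$\ln(1+x^2)\le\min(x,x^2)$, and the third one from $s_{2j-1}(T+T')\le s_j(T)+s_j(T')$.
We also need the regularized determinant $\det_n$. If $1+T$ is invertible and $T'-T\in\Sch_1$, then
\begin{equation}\label{eq_ratio}
\det\big((1+T)^{-1}(1+T')\big)=\frac{\det_n(1+T')}{\det_n(1+T)}\,
\exp\Big(\sum_{m=1}^{n-1}\frac{(-1)^{m-1}}m\Tr\big(T'^m-T^m\big)\Big).
\end{equation}
For operators of finite rank this is the definition of $\det_n$, and the general case follows by
approximation. Our main object is
$$
D(z):=\det\big(1+K(z)^n\big).
$$

\begin{Lemma}\label{lem_zeros}
The function $D$ is holomorphic in $\C\setminus[0,\infty)$ and tends to $1$ at infinity. Its zeros are the
eigenvalues of the operators $H_0+\zeta V$ with $\zeta^n=1$, and the order of a zero is the sum of the
corresponding algebraic multiplicities.
\end{Lemma}

\begin{proof}
The limit follows from \eqref{eq_FS}. Since $n$ is odd, one has $\prod_{\zeta^n=1}(1+\zeta\mu)=1+\mu^n$.
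Moreover $\sum_{\zeta^n=1}\zeta^m=0$ for $0<m<n$. Therefore $D=\prod_{\zeta^n=1}\det_n(1+\zeta K)$.
By \cite[Lem.~3.2]{FLS} the zeros of $\det_n(1+\zeta K)$ are the eigenvalues of $H_0+\zeta V$, with orders
equal to their algebraic multiplicities.
\end{proof}

Let us turn to the continuous spectrum. The function
\begin{equation}\label{eq_B}
B(k^2):=\tfrac12\,k^{d-2}\,u\,\big(\Gamma(\bar k)v\big)^*\,\Gamma(k)v
\end{equation}
is holomorphic in the strip $|\Im k|<10$, with values in $\Sch_1$. It is even in $k$, because $d$ is even
and the sphere is invariant under $\omega\mapsto-\omega$. Hence $B$ is a holomorphic function of $z=k^2$
in a domain which contains $[0,\infty)$ and the disc $|z|<100$. Polar coordinates in Fourier space give,
for any $b>0$,
\begin{equation}\label{eq_Cauchy}
K(z)=\int_0^b\d s\;\frac{B(s)}{s-z}+uv\,\chi_{(b,\infty)}(H_0)R_0(z)\,v .
\end{equation}
By \eqref{eq_KSS} the last term is holomorphic in $\C\setminus[b,\infty)$ with values in $\Sch_p$.
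Deforming the path of integration, we see that $k\mapsto K(k^2)$ extends from the upper half-plane to a
holomorphic $\Sch_p$-valued function $\tilde K$ on
$$
\U:=\{k\mid\Im k>-10\}\setminus i(-10,0],
$$
and that
\begin{equation}\label{eq_cont}
\tilde K(k)=K(k^2)\pm2\pi iB(k^2)\qquad\hbox{ for }\Im k<0,\ \pm\Re k>0 .
\end{equation}

Whenever $1+K(\lambda+i0)$ is invertible, the scattering matrix at energy $\lambda=k^2>0$ is given by the
stationary formula
$$
S(\lambda)=1-\pi i\,k^{d-2}\,\Gamma(k)v\,\big(1+K(\lambda+i0)\big)^{-1}u\,\big(\Gamma(k)v\big)^* .
$$
We write $S_\zeta(\lambda)$ for the same operator with $V$ replaced by $\zeta V$. The next statement adapts
the determinant identity of \cite[Sec.~4]{AFR}. No counterterm appears in it, because the counterterms
cancel in the sum over $\zeta$.

\begin{Lemma}\label{lem_Levinson}
Let $0<\lambda_1<\lambda_2$, and suppose that $D$ has no zero on the boundary of the annulus
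$\{\lambda_1<|z|<\lambda_2\}$ cut along $[\lambda_1,\lambda_2]$. Then the number of zeros of $D$ in this
domain is
$$
-\frac1{2\pi i}\sum_{\zeta^n=1}\int_{\lambda_1}^{\lambda_2}\d\lambda\;
\Tr\big(S_\zeta(\lambda)^{-1}S_\zeta'(\lambda)\big)
+\frac1{2\pi i}\Big(\int_{|z|=\lambda_2}-\int_{|z|=\lambda_1}\Big)\d z\;\frac{D'(z)}{D(z)} .
$$
\end{Lemma}

\begin{proof}
Set $K_\pm:=K(\lambda\pm i0)$, so that $K_+-K_-=2\pi iB(\lambda)$. The identity
$\det(1+TT')=\det(1+T'T)$ gives $\det S_\zeta(\lambda)=\det\big((1+\zeta K_+)^{-1}(1+\zeta K_-)\big)$.
We insert \eqref{eq_ratio} and take the product over $\zeta$. The exponential factors disappear, and
$$
\prod_{\zeta^n=1}\det S_\zeta(\lambda)=\frac{D(\lambda-i0)}{D(\lambda+i0)} .
$$
The statement is now the argument principle.
\end{proof}

Our task is to bound this winding number uniformly as $\lambda_1\searrow0$. In the variable $w=\ln(-z)$
the contour is a long rectangle, whose horizontal sides $\Im w=\pm\pi$ carry the Levinson integral.
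We shall push these two sides slightly onto the neighboring sheets. This can only increase the count, and
it removes the need for any assumption on spectral singularities.

\section{About the determinant near the threshold}\label{sec_threshold}

In this section we expand $D$ near $z=0$ and show that it is not too small there.
We set $E:=\ln(\e+\Lambda)$.

\begin{Lemma}\label{lem_AB}
There is a holomorphic $\Sch_p$-valued function $A$ on the disc $|z|<16$ such that
\begin{equation}\label{eq_AB}
K(z)=A(z)-\ln(-z)\,B(z),\qquad |z|<16,\ z\notin[0,\infty).
\end{equation}
For $0<|z|\le9$ and $w\in\C$ the following estimates hold:
\begin{enumerate}[label=(\roman*)]
\item $\|A(z)\|+\|B(z)\|\le CQ^{1/p}$,
\item $\Phi\big(A(z)\big)\le C(q+E^{d+1})$,
\item $\Phi\big(wB(z)\big)\le CY(1+Y/t)^{d-1}$, where $Y:=E+\ln(1+|w|)$ and $t:=\ln(10|z|^{-1/2})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use \eqref{eq_Cauchy} with $b=16$. Then \eqref{eq_AB} holds with $A=A_1+A_2$, where $A_1(z)$ is the last
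term of \eqref{eq_Cauchy} and
$$
A_2(z):=\ln(16-z)B(z)+\int_0^{16}\d s\;\frac{B(s)-B(z)}{s-z}.
$$
For $|z|\le9$ one has $\|A_1(z)\|_p^p\le Cq$ by \eqref{eq_KSS}. By Cauchy's formula, $A_2(z)$ is the integral
of $B$ over the circle of radius $25$ against a scalar weight, which is bounded uniformly for $|z|\le9$.
For $|k|\le5$ one has $\|\Gamma(k)v\|\le C\Lambda^{1/2}$, and $(i)$ follows.

For $\ell\ge0$ and $|k|\le5$, let $T_\ell(k)$ be obtained from $\Gamma(k)v$ by replacing
$\e^{-ik\omega\cdot x}$ by the first $\ell$ terms of the exponential series. The remainder of this series is at most
$(|k|/10)^\ell\e^{10|x|}$ in modulus, so that
\begin{equation}\label{eq_Taylor}
\|\Gamma(k)v-T_\ell(k)\|\le C\Lambda^{1/2}(|k|/10)^\ell .
\end{equation}
The operator $T_\ell(k)$ vanishes on the orthogonal complement of the space of products of $v$ with
polynomials of degree less than $\ell$. This space does not depend on $k$ and has dimension at most
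$\ell^d$. With \eqref{eq_B} and \eqref{eq_Taylor} we deduce that
\begin{equation}\label{eq_sA}
s_{\ell^d+1}\big(A_2(z)\big)\le C\Lambda2^{-\ell}.
\end{equation}
On the other hand, the range of $T_\ell(k)$ lies in the span of the spherical harmonics of degree less than
$\ell$. The dimension $r_\ell$ of this span satisfies $r_0=0$ and $r_{\ell+1}-r_\ell\le C(1+\ell)^{d-2}$, and
\begin{equation}\label{eq_sB}
s_{r_\ell+1}\big(wB(z)\big)\le C\e^{Y-t\ell}.
\end{equation}
Finally, for $a\in\{d-2,d-1\}$, $Y\ge1$ and $t\ge\ln2$ one has
$$
\sum_{\ell\ge0}(1+\ell)^a\ln\big(1+C\e^{n(Y-t\ell)}\big)\le CY(1+Y/t)^{a+1}.
$$
Indeed, the logarithm is at most $CY$ for $\ell\le Y/t$, and it is bounded by a geometric sequence
afterwards. Together with \eqref{eq_sB} this gives $(iii)$. Together with \eqref{eq_sA} it gives
$\Phi(A_2(z))\le CE^{d+1}$, and $(ii)$ follows from \eqref{eq_Phi}.
\end{proof}

It is convenient to treat the logarithm as an independent variable. We define
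$$
F(z,w):=\det\big(1+(A(z)-wB(z))^n\big),\qquad f(w):=F(-\e^w,w).
$$
The function $F$ is holomorphic in $\{|z|<16\}\times\C$, and $f$ is holomorphic for $\Re w<\ln16$.
By \eqref{eq_AB} one has $f(w)=D(-\e^w)$ if $|\Im w|<\pi$. Lemma \ref{lem_AB} and \eqref{eq_Phi} yield
\begin{equation}\label{eq_F}
\ln|F(z,w)|\le C(q+E^{d+1})+CY(1+Y/t)^{d-1},\qquad 0<|z|\le9 .
\end{equation}

\begin{Proposition}\label{prop_expansion}
For $\Re w<\ln16$ one has $f(w)=\sum_{j\ge0}\e^{jw}P_j(w)$, where the $P_j$ are polynomials which satisfy
$$
\deg P_j\le C(1+j)^{1-1/d},\qquad \sup_{|w|\le1}|P_j(w)|\le9^{-j}\e^{C(q+E^{d+1})}.
$$
\end{Proposition}

\begin{proof}
Write $F(z,w)=\sum_j(-z)^jP_j(w)$, with entire functions $P_j(w)=\sum_lc_{jl}w^l$. The second inequality
follows from \eqref{eq_F} and Cauchy's estimate on $|z|=9$.

For the first one, fix $\theta>0$ and apply Cauchy's estimate on the torus $|z|=100\e^{-2t}$,
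$|w|=\e^{\theta t}$, with $t\to\infty$. On this torus $Y=\theta t+O(1)$, and \eqref{eq_F} gives
$$
\ln|c_{jl}|\le\big(2j-\theta l+C\theta(1+\theta)^{d-1}\big)t+O(1).
$$
The terms $O(1)$ may depend on $V$, $\theta$ and $j$, but $C$ does not. Hence $c_{jl}=0$ as soon as
$l>2j/\theta+C(1+\theta)^{d-1}$. We conclude by choosing $\theta=(1+j)^{1/d}$.
\end{proof}

The determinant is close to $1$ only at energies of order $q^2$, and this information has to be carried
down to energies of order $1$. We do so in a sector which stays slightly away from the continuous spectrum.

\begin{Lemma}\label{lem_lower}
There exists $w_0\in\C$ with $|w_0|\le\frac12$ such that
$$
\ln|f(w_0)|\ge-C(\e+q)\ln^{p+1}(\e+q).
$$
\end{Lemma}

\begin{proof}
Set $\eta:=1/\ln(\e+q)\in(0,1]$ and consider the sector $|\arg\kappa|<(\pi-\eta)/2$. In this sector
$\cos(\arg\kappa)\ge\eta/\pi$, and therefore
$$
\big||\xi|^2+\kappa^2\big|\ge\tfrac\eta\pi\big(|\xi|^2+|\kappa|^2\big),\qquad
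\Re(1/\kappa)\ge\tfrac\eta\pi|\kappa|^{-1}.
$$
By \eqref{eq_KSS} we infer that
$$
\|K(-\kappa^2)\|_p^p\le C\eta^{-p}q|\kappa|^{-1}\le\tfrac1{10}\Re(a/\kappa),
\qquad a:=C_0\,\eta^{-p-1}(\e+q),
$$
if $C_0\ge1$ is large enough. By \eqref{eq_Phi} the function $g(\kappa):=D(-\kappa^2)\e^{-a/\kappa}$
satisfies $|g|\le1$. Moreover $\|K(-a^2)^n\|_1\le10^{-2}$, so that $|D(-a^2)|\ge\frac12$ and
$\ln|g(a)|\ge-2$.

Let $\beta:=\pi/(\pi-\eta)$. The map $\kappa\mapsto\tau:=(\kappa^\beta-1)/(\kappa^\beta+1)$ sends the sector
conformally onto the unit disc. The image $\tau_a$ of $a$ satisfies $\tau_a\ge\frac13$ and
$\ln(1/\tau_a)\ge2a^{-\beta}$. Hadamard's three circles theorem gives
$$
-2\le\ln|g(a)|\le\frac{\ln(1/\tau_a)}{\ln10}\,\max_{|\tau|=1/10}\ln|g| .
$$
Hence $\ln|g(\kappa_0)|\ge-Ca^\beta$ for some $\kappa_0$ whose image has modulus $\frac1{10}$.
Since $\ln a\le C/\eta$, one has $a^\beta\le Ca$. The point $w_0:=2\ln\kappa_0$ satisfies
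$|w_0|\le2\ln\frac{11}9<\frac12$ and $|f(w_0)|\ge|g(\kappa_0)|$, as required.
\end{proof}

\section{The winding number at low energy}\label{sec_winding}

For a holomorphic function $g$ without zeros on a polygonal path $I$, we denote by $\Var_I(g)$ the total
variation of $\arg g$ along $I$. If $I$ is the boundary of a rectangle, then $\Var_I(g)/2\pi$ bounds the
winding number of $g$, and hence its number of zeros inside. We recall Voorhoeve's inequality \cite{Voo},
together with its short proof.

\begin{Lemma}\label{lem_Rolle}
If $g$ and $g'$ do not vanish on a segment $I$, then $\Var_I(g)\le\Var_I(g')+\pi$.
\end{Lemma}

\begin{proof}
Let $n_g(\theta)$ be the number of zeros of $\Im(\e^{-i\theta}g)$ on $I$. Banach's indicatrix formula gives
$\Var_I(g)=\int_0^\pi\d\theta\,n_g(\theta)$. If $\sigma\in\C$ is the unit direction of $I$, then
$n_g(\theta)\le n_{\sigma g'}(\theta)+1$ by Rolle's theorem. It remains to integrate over $\theta$.
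\end{proof}

The following statement is the core of the argument. It uses only the three properties of $f$ obtained in
the previous section.

\begin{Proposition}\label{prop_core}
Let $M\ge\e$, and let $f(w)=\sum_{j\ge0}\e^{jw}P_j(w)$, with polynomials $P_j$ such that
$$
\deg P_j\le C_1(1+j)^{1-1/d},\qquad\sup_{|w|\le1}|P_j(w)|\le9^{-j}\e^M .
$$
Suppose also that $|f(w_0)|\ge\e^{-M}$ for some $w_0$ with $|w_0|\le\frac12$. Then $f$ has at most
$CM^{2-1/d}\ln M$ zeros in the half-strip $\{\Re w\le0,\ |\Im w|\le\pi\}$, counted with multiplicities.
Here $C$ depends only on $d$ and $C_1$.
\end{Proposition}

\begin{proof}
In this proof the constants may depend on $C_1$. We cut the half-strip near $\Re w=-L$, with $L\ge10$ to be
fixed in step $(iv)$.

$(i)$ \emph{The bounded part.} The maximum principle gives
$|P_j(w)|\le9^{-j}\e^M\max(1,|w|)^{\deg P_j}$, so the series converges locally uniformly for $\Re w<\ln9$.
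By Young's inequality, $C_1(1+j)^{1-1/d}y\le\frac12(1+j)+Cy^d$ for $y\ge0$. Since $\e^{3/2}<9$, we get for
$\Re w\le1$
$$
\ln|f(w)|\le M+C\ln^d(\e+|w|)\le M+C'\Re(2-w)^{1/2}.
$$
Thus $h(w):=f(w)\exp\big(-M-C'(2-w)^{1/2}\big)$ is bounded by $1$ in the half-plane $\Re w<1$, and
$\ln|h(w_0)|\ge-CM$. By Jensen's inequality in this half-plane, the zeros $w_i$ of $f$ satisfy
$$
\sum_i\frac{4(1-\Re w_i)(1-\Re w_0)}{|w_i+\overline{w_0}-2|^2}\le-2\ln|h(w_0)|\le CM .
$$
A zero with $-L-1\le\Re w_i\le0$ and $|\Im w_i|\le\pi$ contributes at least $c/L$ to the sum.
There are therefore at most $CML$ such zeros.

$(ii)$ \emph{The dominant term.} On polynomials we use the norm $\|P\|:=\sum_l2^l|P^{(l)}(0)|$. It satisfies
\begin{equation}\label{eq_norm}
\|P'\|\le\tfrac12\|P\|,\qquad|P(w)|\le\|P\|\max(1,|w|)^{\deg P}.
\end{equation}
Set $a_j:=\|P_j\|$. By Cauchy's estimates and the bound on the degrees,
$$
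a_j\le9^{-j}\e^M\sum_{l\le\deg P_j}2^l\,l!\le C\,8^{-j}\e^M .
$$
We also have $\e^{-M}\le|f(w_0)|\le\sum_ja_j\e^{j/2}$. The terms with $j>CM$ contribute at most
$\frac12\e^{-M}$ to this sum if $C$ is large. So there is an index $j_1\le CM$ with $a_{j_1}\ge\e^{-CM}$.

Let $m$ be an index which maximizes $a_j\e^{-jL/2}$. Then $(m-j_1)L/2\le\ln(a_m/a_{j_1})\le CM$. Hence
\begin{equation}\label{eq_dom}
m\le C_2M,\qquad a_m>0,\qquad a_{m+s}\le a_m\e^{sL/2}\quad\hbox{ for all }s\ge0,
\end{equation}
where $C_2$ does not depend on $L$. We set $\nu:=1+\lceil C_1(1+C_2M)^{1-1/d}\rceil$. Then $\deg P_j<\nu$ for
$j\le m$, and $\deg P_{m+s}\le\nu(1+s)$.

$(iii)$ \emph{Removal of the lower terms.} Define $f_0:=f$ and $f_{i+1}:=\e^{-w}\partial^\nu f_i$ for $i<m$.
Each step annihilates the polynomial which multiplies $\e^{0w}$. By induction we find
$$
f_m(w)=\sum_{s\ge0}\e^{sw}U_s(w),\qquad U_s:=\prod_{r=1}^m(\partial+s+r)^\nu P_{m+s}.
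$$
By \eqref{eq_norm} one has $\|U_0\|\ge a_m\prod_r(r-\frac12)^\nu>0$ and
$\|U_s\|\le a_{m+s}\prod_r(r+s+\frac12)^\nu$. Since
$$
\prod_{r=1}^m\frac{r+s+\frac12}{r-\frac12}=\prod_{i=0}^s\frac{m+i+\frac12}{i+\frac12}\le(2m+1)^{s+1},
$$
we infer from \eqref{eq_dom} that
\begin{equation}\label{eq_Us}
\|U_s\|\le\|U_0\|\,\e^{sL/2}(2m+1)^{\nu(s+1)}.
\end{equation}

$(iv)$ \emph{Comparison with a polynomial.} Write $U_0(w)=\alpha\prod_i(w-\omega_i)$, with fewer than $\nu$
factors. Call a point $w$ \emph{admissible} if $x:=\Re w\le-L$, $|\Im w|\le\pi+1$, and
$|w-\omega_i|\ge1/(4\nu)$ for all $i$. At such a point $1\le|w|\le2|x|$ and
$1+|\omega_i|\le9\nu|w|\,|w-\omega_i|$. Since $\|U_0\|\le(2\nu)^\nu|\alpha|\prod_i(1+|\omega_i|)$, it follows that
\begin{equation}\label{eq_U0}
|U_0(w)|\ge\|U_0\|\,(18\nu^2|w|)^{-\nu},\qquad|U_0'(w)/U_0(w)|\le4\nu^2 .
\end{equation}
Let us write $f_m=U_0(1+\delta)$, with $\delta:=\sum_{s\ge1}\e^{sw}U_s/U_0$. We combine \eqref{eq_norm},
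\eqref{eq_Us} and \eqref{eq_U0} with the inequalities $L\le|x|$ and $m,\nu\le CM$. At admissible points
this gives
$$
|\delta(w)|+|\delta'(w)|\le\sum_{s\ge1}\Big(\e^{x/2}(CM|x|)^{6\nu}\Big)^s,
$$
with $C$ independent of $L$. We now fix $L:=C_3\nu\ln M$, with $C_3$ so large that $L\ge10$ and
$(CM|x|)^{6\nu}\le\e^{|x|/4}$ for $|x|\ge L$. Then
\begin{equation}\label{eq_delta}
|\delta(w)|+|\delta'(w)|\le2\e^{x/4}\le\tfrac12\qquad\hbox{ at all admissible points.}
\end{equation}
In particular $f_m$ does not vanish identically. Neither does any of the functions $\partial^lf_i$ with $i<m$
and $l\le\nu$.

$(v)$ \emph{The winding number.} Let $I$ be the boundary of a rectangle $[x_1,x_2]\times[y_1,y_2]$ with
$$
x_1<-L-1<x_2<-L,\qquad-\pi-1<y_1<-\pi,\qquad\pi<y_2<\pi+1 .
$$
For each side, the positions which come closer than $1/(4\nu)$ to some $\omega_i$ form a set of measure less
than $\frac12$. So we can choose $I$, with $x_1$ as negative as we wish, such that all its points are
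admissible and none of the functions $\partial^lf_i$ above vanishes on it.

The argument of a linear function varies by at most $\pi$ along a segment. Therefore \eqref{eq_delta} gives
$\Var_I(f_m)\le4\pi\nu+C$. Multiplication by $\e^{-w}$ changes the argument only along the two vertical
sides. Applying Lemma \ref{lem_Rolle} $\nu$ times on each of the four sides, we obtain
$$
\Var_I(f_i)\le\Var_I(\partial^\nu f_i)+4\pi\nu\le\Var_I(f_{i+1})+4\pi\nu+4(\pi+1).
$$
Summation over $i$ leads to $\Var_I(f)\le C(m+1)\nu\le CM^{2-1/d}$, uniformly in $x_1$. Thus $f$ has at most
$CM^{2-1/d}$ zeros in the part $\Re w\le-L-1$ of the half-strip. By $(i)$ the remaining part contains at most
$CML\le CM^{2-1/d}\ln M$ zeros.
\end{proof}

By Lemma \ref{lem_zeros}, the eigenvalues of $H$ in the unit disc give zeros of $f$ in this half-strip.
Proposition \ref{prop_expansion} and Lemma \ref{lem_lower} provide the hypotheses of
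Proposition \ref{prop_core}, and we arrive at the following estimate.

\begin{Corollary}\label{cor_low}
Set $M:=(\e+q)\ln^{p+1}(\e+q)+\ln^{d+1}(\e+\Lambda)$. Then $H$ has at most $CM^{2-1/d}\ln M$ eigenvalues in
$\{|z|\le1\}\setminus[0,\infty)$, counted with algebraic multiplicities.
\end{Corollary}

\section{The number of eigenvalues}\label{sec_count}

Away from the threshold we follow the trace formula approach of \cite{FLS}. Their estimate in $\Sch_n$ would
give a bound of order $Q^2$. We complement it by an estimate in $\Sch_p$, which is better at intermediate
energies.

\begin{Lemma}\label{lem_strip}
For $|\Im k|\le\frac13$ and $|k|\ge\frac13$ one has
$$
\|B(k^2)\|_n^n\le CQ^2|k|^{-2},\qquad\|B(k^2)\|_p^p\le CQ|k|^{(d-3)/2}.
$$
If $|\Im k|=\frac13$, then also $\|K(k^2)\|_p^p\le CQ|k|^{(d-3)/2}$.
\end{Lemma}

\begin{proof}
We may assume that $\Re k\ge0$. Let $J:=[\Re k+\frac13,\Re k+\frac23]$. For $\rho\in J$ one has $|k-\rho|\le1$
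and $|k|\le\rho\le3|k|$. Expanding $\e^{-i(k-\rho)\omega\cdot x}$, we get
\begin{equation}\label{eq_series}
\Gamma(k)v=\sum_{\alpha\in\mathbb N^d}\big(-i(k-\rho)\big)^{|\alpha|}\,\omega^\alpha\,\Gamma(\rho)v_\alpha,
\qquad v_\alpha(x):=\frac{x^\alpha}{\alpha!}\,v(x).
\end{equation}
Since $|x^\alpha|/\alpha!\le2^{-|\alpha|}\e^{2\sqrt d|x|}$, the choice of $\gamma$ ensures that
$\|v_\alpha\|_{L^n}\le2^{-|\alpha|}Q^{1/n}$. By \eqref{eq_FS} it follows that
$\|\Gamma(k)v\|_{2n}^2\le C|k|^{2-d-2/n}Q^{2/n}$. The same holds for $\bar k$, and \eqref{eq_B} gives the first
inequality.

For the second one we average \eqref{eq_series} over $\rho\in J$. By the Cauchy--Schwarz inequality, the map
$\psi\mapsto\int_J\d\rho\,(k-\rho)^{|\alpha|}\hat\psi(\rho\,\cdot)$ from $\H$ to $\HS$ has norm at most
$C|k|^{-(d-1)/2}$. It is unchanged when composed with the projection $\chi_J(|\nabla|)$, and by \eqref{eq_KSS}
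$$
\|\chi_J(|\nabla|)v_\alpha\|_n\le C|k|^{(d-1)/n}2^{-|\alpha|}Q^{1/n}.
$$
Hence $\|\Gamma(k)v\|_n^2\le C|k|^{1-d+(d-1)/p}Q^{1/p}$, and $\|B(k^2)\|_p^p\le CQ|k|^{d-1-p}$.
This is the claim, as $d-1-p=(d-3)/2$.

Finally, let $|\Im k|=\frac13$. Splitting the integral at $\rho=2|k|$ and using $p>1$, we find
$$
\int_0^\infty\d\rho\;\frac{\rho^{d-1}}{|\rho-k|^p|\rho+k|^p}\le C|k|^{d-1-p}+C|k|^{-1}\le C|k|^{(d-3)/2}.
$$
The last assertion now follows from \eqref{eq_KSS}.
\end{proof}

\begin{Proposition}\label{prop_high}
The operator $H$ has at most $C(1+Q)^{2d/(d+1)}$ eigenvalues in $\{|z|\ge1\}\setminus[0,\infty)$, counted with
algebraic multiplicities.
\end{Proposition}

\begin{proof}
Let $h$ be holomorphic in the upper half-plane and continuous on its closure, with $h(\xi)=1+O(|\xi|^{-2})$ at
infinity. Then its zeros $\xi_j$ satisfy
\begin{equation}\label{eq_half}
\sum_j\Im\xi_j\le\frac1{2\pi}\int_\R\d\xi\;\ln_+|h(\xi)| ,
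\end{equation}
compare with \cite[Prop.~2.1]{FLS}. To see this, multiply the Poisson--Jensen inequality at the point $iy$ by
$y$ and let $y\to\infty$.

Consider $\tilde D(k):=\det(1+\tilde K(k)^n)$ on the domain
$$
\Omega:=\big\{k\mid\Im k>-\tfrac13,\ |k+\tfrac i3|>\tfrac23\big\},
$$
whose closure lies in $\U\cap\{|k|\ge\frac13\}$. By \eqref{eq_FS}, \eqref{eq_cont} and Lemma \ref{lem_strip},
one has $\|\tilde K(k)\|_n^n\le CQ^2|k|^{-2}$ on this closure. In particular $\tilde D(k)=1+O(|k|^{-2})$.
The Joukowski map
$$
\xi(k):=k+\tfrac i3+\tfrac49\big(k+\tfrac i3\big)^{-1}
$$
sends $\Omega$ conformally onto the upper half-plane, and $|\xi'|\le2$. If $\Im k>0$ and $|k|\ge1$, then
$k\in\Omega$ and $\Im\xi(k)\ge\frac5{27}$. By Lemma \ref{lem_zeros} and \eqref{eq_half}, the number to be
estimated is at most $C\int_{\partial\Omega}|\d k|\,\ln_+|\tilde D(k)|$.

On the circular part of $\partial\Omega$ one has $\frac13\le|k|\le1$. By analytic continuation of
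\eqref{eq_AB}, $\tilde D(k)=F(k^2,w)$ there, with $w=2\ln(k/i)$ and $|w|\le C$. So \eqref{eq_F} gives
$\ln_+|\tilde D|\le C(q+E^{d+1})\le C(1+Q)$. On the two half-lines, \eqref{eq_Phi}, \eqref{eq_cont} and
Lemma \ref{lem_strip} give
$$
\ln_+|\tilde D(k)|\le C\min\big((1+Q)|k|^{(d-3)/2},\,(1+Q)^2|k|^{-2}\big).
$$
We use the first bound for $|k|\le(1+Q)^{1/p}$ and the second one beyond. Both contribute at most
$C(1+Q)^{2-1/p}$ to the integral, and $2-1/p=2d/(d+1)>1$.
\end{proof}

Weak potentials have to be examined separately, in order to obtain an inequality of the form \eqref{eq_FLS}.

\begin{Lemma}\label{lem_small}
There exists $c_0>0$ such that, whenever $Q\le c_0$, one has $N(V)=0$ if $d\ge4$ and $N(V)\le1$ if $d=2$.
\end{Lemma}

\begin{proof}
At an eigenvalue one has $\|K(z)\|\ge1$, so $|z|\le Cq^2$ by \eqref{eq_FS}. For small $c_0$ all the eigenvalues
are thus of the form $z=-\e^w$ with $w$ in the convex set $\Sigma:=\{\Re w<-10,\ |\Im w|<\pi\}$. There we write
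$$
K(z)=T(w)-wB(0),\qquad T(w):=A(z)-w\big(B(z)-B(0)\big).
$$
Lemma \ref{lem_AB}$(i)$ and Cauchy's estimates give
$$
\|T(w)\|\le CQ^{1/p},\qquad\|T'(w)\|\le CQ^{1/p}|w|\e^{\Re w}.
$$
We take $c_0$ so small that $\|T\|\le\frac12$. If $d\ge4$, then $B(0)=0$ and there is no eigenvalue.

If $d=2$, then $B(0)=\frac1{4\pi}uv\langle v,\cdot\rangle$. By \eqref{eq_ratio}, the zeros of $\det_n(1+K)$
coincide, with their orders, with those of
$$
\psi(w):=\frac1w-\phi(w),\qquad\phi(w):=\frac1{4\pi}\big\langle v,(1+T(w))^{-1}uv\big\rangle .
$$
One has $|w^2\phi'(w)|\le CQ^{2/p}$ and $|\arg w^2|<\pi/4$ on $\Sigma$. For small $c_0$ the derivative
$\psi'=-w^{-2}(1+w^2\phi')$ therefore has a negative real part. Since $\Sigma$ is convex, $\psi$ is injective
and has at most one zero, which is simple.
\end{proof}

Before stating the main result we give a lower bound. The imaginary step potential is a standard source of
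counterexamples in this subject, and its eigenvalues in dimensions $d\ge2$ are analyzed in \cite{BPS}.
We include the computation for the count that we need.

\begin{Lemma}\label{lem_example}
Let $\chi$ be the characteristic function of the unit ball. Then $N(ig\chi)\ge c\,(g/\ln g)^d$ for all
sufficiently large $g>0$.
\end{Lemma}

\begin{proof}
Set $\rho:=g/(10\ln g)$, and consider the angular momenta $\ell$ for which $\nu:=\ell+\frac d2-1$ lies in
$[\rho,2\rho]$. Let $H^\pm_\nu$ be the Hankel functions, so that $2J_\nu=H^+_\nu+H^-_\nu$, and let
$h_\pm(\mu):=\mu H_\nu^{\pm\prime}(\mu)/H_\nu^\pm(\mu)$. Suppose that $k^2=\mu^2+ig$, that $\Im k>0$, and that
\begin{equation}\label{eq_match}
\frac{H^-_\nu(\mu)}{H^+_\nu(\mu)}=-\frac{h_+(\mu)-h_+(k)}{h_-(\mu)-h_+(k)} .
\end{equation}
Then $r^{1-d/2}J_\nu(\mu r)$ and a multiple of $r^{1-d/2}H^+_\nu(kr)$ match to first order at $r=1$.
So $k^2$ is an eigenvalue, with one eigenfunction for each spherical harmonic of degree $\ell$.

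Debye's asymptotics, see \cite[Chap.~11, \S10]{Ol}, read
$$
H^\pm_\nu(\mu)=\Big(\frac2{\pi s(\mu)}\Big)^{1/2}\e^{\pm i\theta(\mu)}\big(1+O(\nu^{-1})\big),
$$
with $s(\mu):=(\mu^2-\nu^2)^{1/2}$ and $\theta(\mu):=s(\mu)-\nu\arccos(\nu/\mu)-\frac\pi4$. They are uniform for
$\mu/\nu$ in a complex neighborhood of $[2,5]$. Note that $\theta'=s/\mu$. On a smaller neighborhood, Cauchy's
estimates give $h_\pm=\pm is+O(1)$ and $h_+'=i\mu/s+O(\rho^{-1})$.

On $[4\rho,5\rho]$ one has $\frac{\sqrt3}2\le\theta'\le1$. This interval thus contains at least $c\rho$ points
$x$ with $\e^{-2i\theta(x)}=-i$, at mutual distances at least $\pi$. Fix one of them and write $s=s(x)$.
For $|\mu-x|\le\ln g$ we take $k=(\mu^2+ig)^{1/2}=\mu+\frac{ig}{2x}+o(1)$. Here and below, $o(1)$ is uniform
as $g\to\infty$. Then
$$
h_+(\mu)-h_+(k)=\frac g{2s}\big(1+o(1)\big),\qquad h_-(\mu)-h_+(k)=-2is\big(1+o(1)\big),
$$
and $\theta(\mu)=\theta(x)+\frac sx(\mu-x)+o(1)$. Equation \eqref{eq_match} becomes
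$$
\e^{-2i\frac sx(\mu-\mu_x)}=1+o(1),\qquad\mu_x:=x-\frac{ix}{2s}\ln\frac{4s^2}g ,
$$
and one has $|\mu_x-x|\le\frac35\ln g$. By Rouch\'e's theorem there is a solution with $|\mu-\mu_x|<1$.
It satisfies $\Im k\ge-\frac35\ln g-2+\frac g{10\rho}>0$. Different points $x$ give different eigenvalues.
The spherical harmonics under consideration span a space of dimension at least $c\rho^{d-1}$, so we have found
at least $c\rho^d$ linearly independent eigenfunctions.
\end{proof}

We now collect these estimates.

\begin{Theorem}\label{thm_main}
Let $d\ge2$ be even, and let $V:\R^d\to\C$ be measurable.
\begin{enumerate}[label=(\roman*)]
\item If the quantity $Q_\varepsilon$ defined in \eqref{eq_Qeps} is finite for some $\varepsilon>0$, then
$$
N(V)\le C_d\,(1+Q_\varepsilon)^{2-\frac1d}\,\ln^{d+4}(\e+Q_\varepsilon).
$$
\item If $V\in L^{(d+1)/2}(\R^d)$ is supported in a ball of radius $R$, then
$$
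N(V)\le C_d\Big(1+R\int_{\R^d}\d x\;|V(x)|^{(d+1)/2}\Big)^{\frac{2d}{d+1}}.
$$
This inequality is false if $\frac{2d}{d+1}$ is replaced by any smaller exponent.
\end{enumerate}
\end{Theorem}

\begin{proof}
For $b>0$ set $V_b(x):=b^2V(bx)$. The eigenvalues associated with $V_b$ are those associated with $V$,
multiplied by $b^2$. Moreover $\int|V_b|^p=b\int|V|^p$.

$(i)$ After replacing $V$ by $V_b$ with $b=\gamma/\varepsilon$, we have $Q=\gamma Q_\varepsilon$. Since $q\le Q$ and
$\Lambda\le CQ^{1/p}$, the number $M$ of Corollary \ref{cor_low} is at most $C(1+Q)\ln^{p+1}(\e+Q)$.
As $2(p+1)+1=d+4$, the eigenvalues in the unit disc obey the stated bound. The others are covered by
Proposition \ref{prop_high}, because $\frac{2d}{d+1}\le2-\frac1d$.

$(ii)$ By translation and dilation we may assume that $V$ is supported in the unit ball. Then $Q\le Cq$, and
Proposition \ref{prop_high} gives the required bound for the eigenvalues with $|z|\ge1$. For the others we
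apply Corollary \ref{cor_low} to $V_{1/\kappa}$, with $\kappa:=(1+q)^{1/(d+2)}\ge1$. This counts all the
eigenvalues of $H$ with $|z|\le\kappa^2$. One has
$$
\int\d x\;|V_{1/\kappa}|^p=\frac q\kappa\le\kappa^{d+1},\qquad
\int\d x\;\e^{20|x|}|V_{1/\kappa}|\le C\e^{20\kappa}\kappa^{d-2}q^{1/p}\le\e^{C\kappa}.
$$
Hence $M\le C\kappa^{d+1}\ln^{p+1}(\e+\kappa)$, and the number of these eigenvalues is at most
$$
C(1+q)^{\frac{(d+1)(2d-1)}{d(d+2)}}\ln^{d+4}(\e+q).
$$
The exponent is strictly smaller than $\frac{2d}{d+1}$, since
$(d+1)^2(2d-1)=2d^3+3d^2-1<2d^2(d+2)$. This proves the inequality. For $V=ig\chi$ its right-hand side is of
order $g^d$, and Lemma \ref{lem_example} shows that the exponent cannot be lowered.
\end{proof}

If $\gamma Q_\varepsilon\ge c_0$, the bound in Theorem \ref{thm_main}$(i)$ is at most $CQ_\varepsilon^2$.
Otherwise Lemma \ref{lem_small} applies after the same dilation. We thus obtain the inequality of Frank,
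Laptev and Safronov in the dimensions which were missing.

\begin{Corollary}
For every even $d\ge4$, every measurable $V:\R^d\to\C$ and every $\varepsilon>0$ for which the integral is
finite, one has
$$
N(V)\le\frac{C_d}{\varepsilon^2}\Big(\int_{\R^d}\d x\;\e^{\varepsilon|x|}|V(x)|^{(d+1)/2}\Big)^2 .
$$
For $d=2$ the same inequality holds with $1$ added to the right-hand side.
\end{Corollary}

The additional term in the plane is necessary, since there an arbitrarily weak attractive potential has a
bound state \cite{Si76}.

\end{document}
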